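\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Rota's problem in arbitrary degree]
{Rota's problem for operator identities of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rota asked for all identities that a linear operator on an associative algebra can satisfy, and expected very few. Earlier classifications concern two variables, or three variables and at most two operators in each term. We allow any degree $p$ (number of variables) and any multiplicity $q$ (number of operators). We first show that the expectation fails from degree 3 onward: for $p \ge 3$ and $q \ge p+2$, almost every identity is satisfied by an injective operator on a free associative algebra. We then solve the problem for multipliers, the operators which are scalar on the components of a grading. A system of identities is satisfied by a multiplier which is not essentially scalar if and only if it is satisfied by the Schur multiplier of a nonconstant algebraic function of two variables. A homogeneous system is satisfied by an injective multiplier on a non-nilpotent algebra if and only if it is satisfied by a rational power of the derivation $x\,d/dx$. For each multiplicity only finitely many exponents occur in all degrees together; for multiplicity 2 they are $-1$, $0$, $\frac12$, $1$, $2$.
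\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Rota's problem}

Endomorphisms, derivations, averaging operators and Rota--Baxter operators are each defined by one identity. Rota \cite{Rota1995} proposed ``finding all possible algebraic identities that can be satisfied by a linear operator on an algebra'', and he believed that ``the possibilities are very few''. His question does not limit the number of variables, and we shall not limit it either.

Some nondegeneracy condition must be understood, since every identity holds on the zero algebra. We consider two readings of the problem. In the first, the operator is only required to be injective, on an algebra without zero divisors. In the second, the operator is required to be diagonal with respect to a grading, as differentiation and translation are on exponential functions. The answers are very different.

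\subsection{Basic definitions}

Algebras are associative, over $\CC$, and need not have a unit. We use the terminology of Bremner and Elgendy \cite{BE}. Inserting $q$ copies of an operator symbol $L$ into the product $x_1 \cdots x_p$ gives an \emph{operator monomial} of \emph{degree} $p$ and \emph{multiplicity} $q$. The variables always appear in this order. These monomials are a basis of the space $\cO(p,q)$. An \emph{operator identity} of degree $p$ is a nonzero element $R$ of $\bigoplus_q \cO(p,q)$. Its multiplicity is the largest $q$ that occurs, its component for that $q$ is its \emph{top component}, and $R$ is \emph{homogeneous} if it has no other component.

A \emph{multiplier} is a linear operator $L$ on an algebra graded by a semigroup, which acts as a scalar on each homogeneous component. Examples are Fourier multipliers on group algebras, Schur multipliers on matrix algebras, and diagonal operators on polynomial rings. A \emph{chain} is a sequence $a_1, \dots, a_N$ of homogeneous elements with nonzero product. Chains of every length exist exactly when the algebra is not nilpotent. The \emph{array} of a chain consists of the eigenvalues $m_{ij}$ defined by
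\[
L( a_{i+1} \cdots a_j ) = m_{ij} \, a_{i+1} \cdots a_j
\qquad (0 \le i < j \le N).
\]
A multiplier is \emph{proper} if it has arbitrarily long chains with $m_{ij} \ne m_{kl}$ for all $i<j<k<l$. This is our way of excluding scalar operators; see Remark \ref{properremark}.

An \emph{algebraic kernel} is a complex-valued real-analytic function $\varphi(s,t)$ on the triangle $0<s<t<1$ which is algebraic over $\CC(s,t)$. Consider the algebra with basis $e_{st}$ ($0<s<t<1$) and product $e_{st} e_{s't'} = \delta_{ts'} e_{st'}$. It is graded by the semigroup of pairs with product $(s,t)(s',t') = (s,t')$, and $\varphi$ defines on it the Schur multiplier
\[
L_\varphi( e_{st} ) = \varphi(s,t) \, e_{st}.
\]
Table \ref{classical} gives such a solution for each of the classical identities.

\begin{table}[ht]
\small
$\begin{array}{lll}
\text{Name} & \text{Identity} & \varphi(s,t) \\ \midrule
\text{Derivation} & L(xy) = L(x)y + xL(y) & t-s \\[2pt]
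\text{Endomorphism} & L(xy) = L(x)L(y) & t/s \\[2pt]
\text{Left averaging} & L(x)L(y) = L(L(x)y) & t \\[2pt]
\text{Right averaging} & L(x)L(y) = L(xL(y)) & s \\[2pt]
\text{Nijenhuis} & L(x)L(y) = L\big( L(x)y + xL(y) - L(xy) \big) & s \\[2pt]
\text{Rota--Baxter} & L(x)L(y) = L\big( L(x)y + xL(y) \big) & 1/(t-s) \\[2pt]
\text{\quad weight $\gamma \ne 0$} & L(x)L(y) = L\big( L(x)y + xL(y) + \gamma xy \big) & \gamma s/(t-s) \\[2pt]
\text{Reynolds} & L(x)L(y) = L\big( L(x)y + xL(y) - L(x)L(y) \big) & 1/(1+t-s)
\end{array}$
\medskip
\caption{Classical operator identities and algebraic kernels}
\label{classical}
\end{table}

Early work on Rota's problem includes Dhombres \cite{Dhombres} and Freeman \cite{Freeman}. For the approach through rewriting and Gr\"obner--Shirshov bases, see Guo, Sit \& Zhang \cite{GSZ}, Gao \& Guo \cite{GG}, and the survey \cite{GGZ}. The rank of a matrix of consequences was used to classify identities of degree 2 and multiplicity at most 3 in \cite{BE,B3}. Bremner \cite{Btriple} applied the same method to identities of degree 3 and multiplicity at most 2 on triple systems. A particular identity of degree 3 is studied by Sartayev \& Ydyrys \cite{SY}. For diagonal and monomial solutions of particular identities, see \cite{GRZ,Kh}. We know of no earlier classification in unbounded degree.

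\subsection{Results of this paper}

We prove three theorems.

Theorem \ref{generictheorem} shows that on the first reading Rota's expectation is false. Let $p \ge 3$ and $q \ge p+2$. Every identity of degree $p$ and multiplicity $q$, outside countably many hypersurfaces, is satisfied by an injective operator on a free associative algebra. Moreover, the operator satisfies no identities except the consequences of the given one. The bound $p \ge 3$ is sharp.

Theorem \ref{kerneltheorem} solves the problem on the second reading. Any set of identities, of any degrees and multiplicities, is satisfied by a proper multiplier if and only if it is satisfied by $L_\varphi$ for a nonconstant algebraic kernel $\varphi$. No regularity is assumed of the eigenvalues, and no finiteness of the algebra. Every algebraic kernel satisfies an identity of degree 3.

Theorem \ref{homogeneoustheorem} confirms Rota's expectation for homogeneous identities of injective multipliers on non-nilpotent algebras. These are exactly the homogeneous identities of the fractional derivatives and integrals $(x\,d/dx)^\alpha$ with $\alpha \in \QQ$. For each multiplicity, finitely many $\alpha$ suffice for all degrees at once.

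The first proof deforms a monomial which has no overlaps with itself. This idea comes from the diamond lemma \cite{Bergman} and Anick's strongly free sets \cite{Anick}; for related dimension estimates for operads, see Piontkovski \cite{Piontkovski}. The second proof rests on an algebraic analogue of the Aldous--Hoover--Kallenberg representation of random arrays \cite{Kallenberg}. It uses the method of indiscernibles from model theory; for other uses of indiscernible arrays, see Hrushovski \& Zilber \cite[\S6]{HZ} and Levi \cite{Levi}. The third proof expands the kernel along the diagonal.

\section{Noncrossing monomials and symbols}

\begin{definition}
Let $z_{ij}$ ($0 \le i < j \le p$) be commuting variables. The \emph{symbol} of an operator monomial of degree $p$ has one factor $z_{ij}$ for each copy of $L$ whose argument contains exactly the variables $x_{i+1}, \dots, x_j$. By linearity every identity $R$ has a symbol $\widehat R$. A monomial in the $z_{ij}$ is \emph{noncrossing} if it has no factor $z_{ij} z_{kl}$ with $i<k<j<l$.
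\end{definition}

\begin{example}
The symbol of $L( L(x_1) x_2 ) L^2(x_3)$ is $z_{01} z_{02} z_{23}^2$.
\end{example}

\begin{lemma}
\label{symbollemma}
The symbol is a bijection from operator monomials of degree $p$ to noncrossing monomials. For a chain $a_1, \dots, a_p$ with array $m$ we have
\[
R(a_1,\dots,a_p) = \widehat R(m) \, a_1 \cdots a_p.
\]
Hence $L_\varphi$ satisfies $R$ if and only if $\widehat R$ vanishes under the substitution
\begin{equation}
\label{substitution}
z_{ij} = \varphi(t_i,t_j) \qquad (0 < t_0 < \cdots < t_p < 1).
\end{equation}
\end{lemma}

\begin{proof}
The arguments of the copies of $L$ form a multiset of intervals in $\{1,\dots,p\}$, any two of which are nested or disjoint. Every such multiset comes from a unique operator monomial. On a chain, each copy of $L$ contributes the eigenvalue belonging to its interval. Finally, $R$ vanishes on any sequence of basis elements $e_{st}$ which is not a chain.
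\end{proof}

\begin{lemma}
\label{degreethree}
For every algebraic kernel $\varphi$, the operator $L_\varphi$ satisfies an identity of degree $3$.
\end{lemma}

\begin{proof}
Under \eqref{substitution}, the five variables $z_{01}, z_{12}, z_{23}, z_{02}, z_{03}$ become algebraic functions of four variables, so they satisfy a nonzero polynomial relation. Every monomial in these five variables is noncrossing.
\end{proof}

We shall often use the fact that a nonzero analytic function on a connected open set is nonzero on a dense open subset.

\section{Generic identities}

\subsection{Constructing two monomials}

We recall the free algebra with an operator on one generator $x$; see \cite{Guo}. A \emph{word} is a nonempty finite sequence of atoms, and an \emph{atom} is either $x$ or $L(w)$ for a word $w$. Words are the same as operator monomials with all variables set equal to $x$. They form a basis of the algebra $\cO = \bigoplus_{n,m} \cO(n,m)$, whose product is concatenation. The \emph{size} of a word is its degree plus its multiplicity. Let $\cO_{\le d}$ be the span of the words of size at most $d$.

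Fix $p \ge 3$ and $q \ge p+2$, and let $R \in \bigoplus_{m \le q} \cO(p,m)$. A \emph{consequence} of $R$ is an element $C[ R(w_1,\dots,w_p) ]$. Here the $w_i$ are words, and $C$ is a word in which one letter $x$ has been marked as the place of substitution. The size of a consequence is the size of the word obtained when $R$ is replaced by a monomial of multiplicity $q$. Let $\cI_d(R)$ be the span of the consequences of size at most $d$. Then
\[
A(R) = \cO \Big/ \bigcup_d \cI_d(R)
\]
is an algebra with an operator $L$ satisfying $R$.

\begin{definition}
Define operator monomials $c_j$ by
\[
c_0(y_0) = L^2(y_0), \qquad
c_j(y_0,\dots,y_j) = L\big( y_0 \, c_{j-1}(y_1,\dots,y_j) \big).
\]
Put $\kappa = q-p \ge 2$, and define $u, v \in \cO(p,q)$ by
\begin{align*}
u &= L^\kappa(x_1) \, c_{p-2}(x_2,\dots,x_p), \\
v &= L\Big( x_1 \, L\big( c_{p-2}( x_2,\dots,x_{p-1}, L^{\kappa-2}(x_p) ) \big) \Big).
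\end{align*}
\end{definition}

\begin{example}
For $p = 3$ and $q = 5$ we have
\[
u = L^2(x) \, L( y L^2(z) ), \qquad v = L( x L^2( y L^2(z) ) ).
\]
\end{example}

An atom has \emph{level} $j$ if it equals $c_j(w_0,\dots,w_j)$ for some words $w_i$. The atom determines $j$ and the $w_i$. Indeed, the argument of its outer $L$ is a single atom if $j = 0$, and otherwise has at least two atoms, the last of level $j-1$.

\begin{definition}
A \emph{left atom} is an atom $L^\kappa(w)$, and a \emph{right atom} is an atom of level $p-2$. An \emph{occurrence} in a word is a left atom followed immediately by a right atom, either in the word itself or in the argument of some copy of $L$. A word is \emph{normal} if it has no occurrence. Let $N_d$ be the number of normal words of size at most $d$.
\end{definition}

Left atoms have level $0$ and $p-2 \ge 1$, so no atom is both left and right. An occurrence has the form $u(w_1,\dots,w_p)$ for unique words $w_i$. Thus the consequences of $R$ are indexed by the pairs consisting of a word and an occurrence in it.

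\begin{lemma}
\label{nooverlap}
Every occurrence in $v(w_1,\dots,w_p)$ lies within one of the $w_i$. The same holds for $u(w_1,\dots,w_p)$, except for the occurrence formed by the whole word.
\end{lemma}

\begin{proof}
Each $w_i$ stands at the beginning of the argument of a copy of $L$. So if the right atom of an occurrence lies in $w_i$, then so does the left atom. Otherwise the right atom is one of the atoms displayed in $u$ or $v$, and it has a left neighbour. The displayed atoms with a left neighbour are the $c_j(\cdots)$ with $j < p-2$, the atom $L(c_{p-2}(\cdots))$ of level $0$ in $v$, and the second factor of $u$. Only the last has level $p-2$.
\end{proof}

\subsection{The rank of the matrix of consequences}

\begin{lemma}
\label{ranklemma}
For every $R$ and $d$ we have $\dim \cO_{\le d} / \cI_d(R) \ge N_d$.
\end{lemma}

\begin{proof}
Put $R_\varepsilon = u + \varepsilon R$. Let $M$ be the $\CC[[\varepsilon]]$-submodule of $\cO_{\le d} \otimes \CC[[\varepsilon]]$ generated by the consequences of $R_\varepsilon$ of size at most $d$.

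Consider two distinct occurrences in a word of size at most $d$. They share no atom, since no atom is both left and right. By Lemma \ref{nooverlap}, either they are disjoint, or one lies within one of the words $w_i$ of the other. In both cases we can replace the two copies of $u$ independently by any $S, S' \in \bigoplus_{m \le q} \cO(p,m)$. Write $D[S,S']$ for the result, which is bilinear in $S$ and $S'$. Both $D[S,R_\varepsilon]$ and $D[R_\varepsilon,S']$ belong to $M$. The two occurrences index the generators $D[R_\varepsilon,u]$ and $D[u,R_\varepsilon]$, and
\[
D[R_\varepsilon,u] - D[u,R_\varepsilon]
= \varepsilon \big( D[R,R_\varepsilon] - D[R_\varepsilon,R] \big) \in \varepsilon M.
\]
By Nakayama's lemma, $M$ is generated by one consequence for each word which is not normal. So the matrix whose rows are the consequences of $R_\varepsilon$ has rank at most $\dim \cO_{\le d} - N_d$. A minor of any larger order $n$ is therefore the zero polynomial in $\varepsilon$. Its coefficient of $\varepsilon^n$ is the corresponding minor for $R$.
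\end{proof}

Let $Y$ be the set of normal atoms which are not of the form $v(w_1,\dots,w_p)$. It is infinite, since it contains every $L^n(x)$. A \emph{$Y$-word} is a nonempty sequence of atoms from $Y$.

\begin{lemma}
\label{binomiallemma}
Over any field, and modulo the consequences of $u-v$, every word is congruent to a normal word and to a $Y$-word of the same size. There are as many normal words as $Y$-words of each size.
\end{lemma}

\begin{proof}
By Lemma \ref{nooverlap}, the rule $u(w_1,\dots,w_p) \mapsto v(w_1,\dots,w_p)$ is a bijection from the pairs (normal left atom, normal right atom) to the normal atoms outside $Y$. It preserves size.

Given a word, we may make all its atoms normal, by induction on size. If an occurrence remains, we replace it by the corresponding normal atom. This shortens the sequence of atoms, so we eventually reach a normal word. Next, a normal atom outside $Y$ is congruent to a product of two smaller normal atoms. Repeating this replacement leads to a $Y$-word.

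Let $n$, $\ell$, $r$ be the generating series, by size, of the normal atoms, the normal left atoms and the normal right atoms. Then $Y$ has series $n - \ell r$. Hence the $Y$-words, together with the empty word, have series $1/(1-n+\ell r)$. A normal word is a sequence of normal atoms in which no left atom is followed by a right atom. Two forbidden pairs cannot share an atom, so inclusion--exclusion gives the same series.
\end{proof}

\begin{theorem}
\label{generictheorem}
Let $p \ge 3$ and $q \ge p+2$. There are countably many nonzero polynomial functions on $\cO(p,q)$, with integer coefficients, having the following property. Let $R$ be an identity of degree $p$ and multiplicity $q$ at whose top component none of them vanishes. Then:
\begin{enumerate}
\item[(i)] $A(R)$ is a free associative algebra (without unit) of infinite rank;
\item[(ii)] $L$ is injective on $A(R)$;
\item[(iii)] $L$ satisfies $R$, and every operator identity of $L$ is a linear combination of consequences of $R$.
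\end{enumerate}
The hypothesis holds if the coefficients of the top component are algebraically independent over $\QQ$. It also holds if they are integers congruent modulo $2$ to those of $u-v$.
\end{theorem}

\begin{proof}
For each $d$, form two matrices with columns indexed by the words of size $d$. Both contain as rows the consequences of size $d$ of a variable element of $\cO(p,q)$. The first also contains the normal words of size $d$, and the second the $Y$-words of size $d$. By Lemma \ref{binomiallemma} over the field with two elements, each matrix has a minor which uses all the columns and takes an odd value at $u-v$. We take these minors as our polynomials. The last two assertions follow at once.

Suppose that none of them vanishes at the top component of $R$. By induction on $d$, the space $\cO_{\le d}/\cI_d(R)$ is spanned by the normal words of size at most $d$, and also by the $Y$-words of size at most $d$. Each of these sets has $N_d$ elements, so each is a basis by Lemma \ref{ranklemma}. Hence the $Y$-words are a basis of $A(R)$, which proves (i). The normal words are also a basis, and $L$ maps distinct normal words to distinct normal words, which proves (ii). For (iii), evaluate an identity of $L$ at $(x,\dots,x)$.
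\end{proof}

\subsection{Degree 2}

The condition $p \ge 3$ cannot be weakened.

\begin{proposition}
For each $q \ge 1$ there is a nonempty Zariski open subset of $\cO(2,q)$ whose elements are satisfied, on algebras without zero divisors, only by nilpotent operators.
\end{proposition}

\begin{proof}
Each of the five bracketings $\tau$ of $x_1x_2x_3x_4$ involves seven variables $z_{ij}$. These are $y_i = z_{i-1,i}$ ($1 \le i \le 4$), $w = z_{04}$, and two more, of which we take separate copies for each $\tau$. Impose the equation $\widehat R = 0$ at each of the three products in each $\tau$. This gives 15 forms in 15 variables.

For $\widehat R = z_{02}^q - 2z_{01}^q - 2z_{12}^q$, the equations say that $w^q$ is the scalar product of $(y_1^q,\dots,y_4^q)$ with each of
\[
(8,8,4,2), \quad (4,8,8,2), \quad (4,4,4,4), \quad (2,8,8,4), \quad (2,4,8,8).
\]
The differences of these vectors span $\CC^4$, so the only solution is zero. Hence the resultant of the 15 forms is a nonzero function of $R$.

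Suppose that it does not vanish at $R$. The only solution of the equations of $\tau$ with $y = w = 0$ is zero. So their solution cone projects finitely onto a closed set $X_\tau$ in $(y,w)$-space, and $\bigcap_\tau X_\tau = \{0\}$. The Nullstellensatz gives $y_1^N = \sum_\tau G_\tau(y,w)$, where $G_\tau$ lies in the ideal generated by the equations of $\tau$ in its seven variables. Every element of that ideal is the symbol of a linear combination of consequences of $R$. Therefore $R$ implies $L^N(x_1)x_2x_3x_4 = 0$.
\end{proof}

\section{Rota's problem in terms of arrays}

Theorem \ref{generictheorem} shows that a short answer to Rota's problem in higher degree needs a condition on the operator. For multipliers, Lemma \ref{symbollemma} turns the problem into one about polynomial equations on large arrays.

\begin{definition}
An \emph{array} on a totally ordered set is a family $m = (m_{ij})_{i<j}$ of elements of a field. A polynomial in the $z_{ij}$ ($0 \le i<j \le n$) can be evaluated on $m$ at each increasing $(n+1)$-tuple of indices. It \emph{vanishes on $m$} if all these values are zero, and \emph{vanishes nowhere} if none is zero. The array is \emph{indiscernible} over a subfield $\FF$ if every polynomial over $\FF$ either vanishes on $m$ or vanishes nowhere.
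\end{definition}

Throughout this section, $\Pi$ is a nonempty set of nonzero complex polynomials of this kind, with $n \ge 1$ allowed to vary, and $H$ is one more such polynomial. We assume:
\begin{itemize}
\item[$(*)$] There are arbitrarily large finite complex arrays on which every element of $\Pi$ vanishes and $H$ vanishes nowhere.
\end{itemize}
Only the linear span of $\Pi$ for each $n$ matters, so we may take $\Pi$ to be countable. Let $\FF \subset \CC$ be a countable field containing the coefficients of $\Pi$ and $H$.

\subsection{Constructing an indiscernible array}

\begin{lemma}
On $I = \QQ \setminus \{0,1\}$ there is an array $m$, with entries in an extension of $\FF$ and indiscernible over $\FF$, on which $\Pi$ vanishes and $H$ vanishes nowhere.
\end{lemma}

\begin{proof}
Let $Z = \FF[ z_{ij} : i<j \text{ in } I ]$. A polynomial has one \emph{translate} in $Z$ for each increasing tuple of the appropriate length. We seek a prime ideal $P \subset Z$ subject to the following conditions:
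\begin{itemize}
\item each translate of an element of $\Pi$ is in $P$;
\item no translate of $H$ is in $P$;
\item two translates of the same polynomial are both in $P$ or both outside $P$.
\end{itemize}
The prime ideals form a closed subset of the compact space $\{0,1\}^Z$, and each instance of a condition is closed. So it suffices to satisfy finitely many instances.

These involve finitely many polynomials and a finite set $I_0$ of indices. By $(*)$ and Ramsey's theorem, one of the given arrays has a subarray with $|I_0|$ indices on which each of these polynomials vanishes or vanishes nowhere. Identify its indices with $I_0$, and send the other variables to $0$. The kernel of the resulting map $Z \to \CC$ satisfies the chosen instances.

Thus $P$ exists. Let $m_{ij}$ be the image of $z_{ij}$ in the fraction field of $Z/P$.
\end{proof}

We use indiscernibility in the following form. If the indices in a polynomial expression in the $m_{ij}$ over $\FF$ are moved without changing their order, then the expression remains zero or remains nonzero.

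Put $J = I \cap (0,1)$ and $B = I \setminus J$. Over $\FF$, let $K$ be the field generated by the entries with both indices in $B$. For $i \in J$, let $K_i$ be generated by the entries with both indices in $B \cup \{i\}$. For $U \subseteq J$, let $E_U$ be the compositum of $K$ and the $K_i$ with $i \in U$. Then $E = E_J$ is generated by all entries having an index in $B$.

\begin{lemma}
\label{disjoint}
The fields $K_i$ ($i \in J$) are linearly disjoint over $K$. Consequently $E_U \cap E_V = E_{U \cap V}$.
\end{lemma}

\begin{proof}
Let $i_1 < \cdots < i_n$. Suppose $\sum_r a_r b_r = 0$, where $b_r \in K_{i_n}$ and the $a_r \in K_{i_1} \cdots K_{i_{n-1}}$ are not all zero. After clearing denominators, all these elements are polynomials in finitely many entries. Move $i_1, \dots, i_{n-1}$ to negative numbers close to $0$, and fix the other indices which appear. The $b_r$ do not change, and the $a_r$ become elements of $K$, not all zero. So $K_{i_n}$ is linearly disjoint from $K_{i_1} \cdots K_{i_{n-1}}$ over $K$, and the first assertion follows by induction. It implies that $E_U$ and $E_V$ are linearly disjoint over $E_{U \cap V}$, which gives the second.
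\end{proof}

\subsection{The minimal polynomials of the entries}

Order the pairs $i<j$ in $J$ as follows: $(k,l)$ \emph{precedes} $(i,j)$ if $k<i$, or if $k=i$ and $l>j$.

\begin{lemma}
\label{minimalpolynomial}
For $i<j$ in $J$, the entry $m_{ij}$ is algebraic over $E$. Its minimal polynomial has coefficients in $K_iK_j$, and remains irreducible when all preceding entries are adjoined to $E$.
\end{lemma}

\begin{proof}
Suppose that $m_{ij}$ satisfies an equation of degree $d$ over the field generated by $E$ and the preceding entries. Clear denominators. Among the indices which appear, move those in $(0,i)$ just below $0$, move those in $(j,1)$ just above $1$, and fix the others. Then $m_{ij}$ is unchanged. An entry with an index in $B$ keeps that index, and every preceding entry acquires an index in $B$. So $m_{ij}$ satisfies an equation of degree $d$ over $E$.

Since $\Pi$ contains a nonzero polynomial, the entries with both indices in $J$ are algebraically dependent over $\FF$. Hence one of them is algebraic over the preceding ones, and therefore over $E$. The order automorphisms of $J$, extended by the identity on $B$, induce field automorphisms which fix $K$ and preserve $E$. They are transitive on pairs, so every $m_{ij}$ is algebraic over $E$. The first paragraph gives the assertion about irreducibility.

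The coefficients of the minimal polynomial of $m_{ij}$ lie in $E_U$ for some finite $U$ containing $i$ and $j$. Choose an order automorphism $g$ of $J$ which fixes $i$ and $j$ and satisfies $gU \cap U = \{i,j\}$. It fixes $m_{ij}$, and hence fixes these coefficients. So they lie in $E_U \cap E_{gU} = K_iK_j$.
\end{proof}

\subsection{Constructing the kernel}

\begin{proposition}
\label{arrayproposition}
If $(*)$ holds, then there is an algebraic kernel $\varphi$ such that, under the substitution $z_{ij} = \varphi(t_i,t_j)$, every element of $\Pi$ vanishes identically and $H$ does not.
\end{proposition}

\begin{proof}
\textsf{Step 1: a variety.}
Choose a finite set $B_0 \subset B$, and let $\xi_i$ be the tuple of entries having one index $i \in J$ and the other in $B_0$. Let $X$ be the affine variety over $K$ with generic point $\xi_i$. It does not depend on $i$. By Lemma \ref{disjoint}, any $n$ of the $\xi_i$ form a generic point of $X^n$. In particular $K(X) \otimes_K K(X)$ is a domain. Hence $K$ is algebraically closed in $K(X)$, and $X$ is geometrically irreducible.

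Take $B_0$ large enough. By Lemma \ref{minimalpolynomial} and transitivity on pairs, there is one monic polynomial $\Phi(a,b,z) \in K(X^2)[z]$ such that $\Phi(\xi_i,\xi_j,z)$ is the minimal polynomial of $m_{ij}$ over $E$ for all $i<j$ in $J$. Choose $n+1$ indices in $J$, and adjoin their entries one at a time in the order defined above. Lemma \ref{minimalpolynomial} shows that
\[
K(X^{n+1}) [\, z_{ij} : 0 \le i<j \le n \,] \big/ \big( \Phi(a_i,a_j,z_{ij}) : i<j \big)
\]
is a field, in which the $z_{ij}$ are identified with these entries. So, for the appropriate $n$, each $F \in \Pi$ is zero in this field and $H$ is invertible.

Since $K$ is countable, we may embed it in $\CC$ over $\FF$. Let $h \in K[X^2]$ be a common denominator of the coefficients of $\Phi$. Consider points $a_i \in X(\CC)$ and complex numbers $z_{ij}$ with
\begin{equation}
\label{roots}
h(a_i,a_j) \ne 0, \qquad \Phi(a_i,a_j,z_{ij}) = 0 \qquad (i<j).
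\end{equation}
Division by the monic polynomials $\Phi(a_i,a_j,z_{ij})$ introduces no new denominators. So \eqref{roots} implies $F(z) = 0$ for all $F \in \Pi$. Clearing denominators in the inverse of $H$, we also obtain a nonzero $e \in K[X^{n+1}]$, divisible by every $h(a_i,a_j)$, such that \eqref{roots} and $e(a_0,\dots,a_n) \ne 0$ imply $H(z) \ne 0$.

\textsf{Step 2: a curve.}
Near a smooth point, $X(\CC)$ is the graph of a holomorphic algebraic map on a ball. Since $X(\CC)$ is irreducible, there are $n+1$ points of this graph at which $e \ne 0$. Join their projections by a path in the ball, and approximate it by a polynomial path. Lifting to the graph gives a map $a \colon (0,1) \to X(\CC)$ with analytic algebraic coordinates, such that $e(a(t_0),\dots,a(t_n))$ is not identically zero. This function and $h(a(s),a(t))$ are then nonzero on dense open sets.

\textsf{Step 3: a branch.}
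The coefficients of $\Phi(a(s),a(t),z)$ are algebraic over $\CC(s,t)$. So this polynomial in $z$ divides a power of a squarefree polynomial $\Psi \in \CC[s,t,z]$. Let $\delta(s,t)$ be the product of the leading coefficient and the discriminant of $\Psi$ with respect to $z$. The components of the curve $\delta = 0$ other than the diagonal meet the diagonal in finitely many points. Hence $\delta$ has no zero on some small triangle $t_* < s < t < t_*+\varepsilon$ inside $(0,1)^2$.

This triangle is simply connected, so $\Psi$ splits there into linear factors with analytic roots. One of these roots is a root $\varphi(s,t)$ of $\Phi(a(s),a(t),z)$. Now \eqref{roots} holds for $a_i = a(t_i)$ and $z_{ij} = \varphi(t_i,t_j)$ on a dense open set of increasing tuples. So every $F \in \Pi$ vanishes identically, and $H$ does not. Finally, rescale $(t_*,t_*+\varepsilon)$ to $(0,1)$.
\end{proof}

\section{Identities of multipliers}

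Every subarray of the array of a chain is again the array of a chain: multiply consecutive elements together, and discard elements at the ends. So by Lemma \ref{symbollemma}, if a multiplier satisfies $R$, then $\widehat R$ vanishes on the array of every chain. We can now give the classification.

\begin{theorem}
\label{kerneltheorem}
Let $\Sigma$ be a nonempty set of operator identities, of any degrees and multiplicities. The following are equivalent:
\begin{enumerate}
\item[(i)] some proper multiplier satisfies $\Sigma$;
\item[(ii)] $L_\varphi$ satisfies $\Sigma$ for some nonconstant algebraic kernel $\varphi$.
\end{enumerate}
Every nonconstant algebraic kernel occurs in {\rm (ii)} for some $\Sigma$ of degree $3$.
\end{theorem}

\begin{proof}
Assume (i), and apply Proposition \ref{arrayproposition} to the symbols of $\Sigma$ with $H = z_{01} - z_{23}$. The resulting kernel is not constant, and $L_\varphi$ satisfies $\Sigma$ by Lemma \ref{symbollemma}.

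Assume (ii). For each $N$, the product of the functions $\varphi(t_i,t_j) - \varphi(t_k,t_l)$ over $0 \le i<j<k<l \le N$ is not identically zero. At an increasing tuple where it is nonzero, the elements $e_{t_{i-1}t_i}$ form a chain of the required kind. So $L_\varphi$ is proper. The last assertion is Lemma \ref{degreethree}.
\end{proof}

\begin{remark}
\label{properremark}
Properness is a weak condition. By Ramsey's theorem, a multiplier on a non-nilpotent algebra either is proper or has arbitrarily long chains with constant arrays. Also, a multiplier with finite-dimensional eigenspaces is proper as soon as some homogeneous element $a$ has linearly independent powers. Indeed, the eigenvalue $\lambda_n$ of $a^n$ then takes each value finitely often. So we can choose $n_0 < n_1 < \cdots$ successively such that $\lambda_{n_l-n_k} \ne \lambda_{n_j-n_i}$ for $i<j<k<l$, and use the chain of the elements $a^{n_i-n_{i-1}}$.
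\end{remark}

We next show that Theorem \ref{kerneltheorem} needs families of kernels of unbounded dimension, and that these cannot be found by studying degree 2. Let $f$ be a polynomial in one variable with $\deg f \ge 2$ and $f(0) = 0$. Put
\[
\tau_1 = z_{01}+z_{12}-z_{02}, \qquad \tau_2 = z_{12}+z_{23}-z_{13}.
\]
Let $R_f$ be the identity of degree 3 with the noncrossing symbol
\[
z_{12} - \tau_1 + f(\tau_1) - f(\tau_2).
\]

\begin{corollary}
Each $R_f$ is satisfied by a proper multiplier. No proper multiplier satisfies two different $R_f$, or satisfies some $R_f$ together with an identity of degree $2$.
\end{corollary}

\begin{proof}
For $\varphi = s - f(s) + f(t)$ we have $\tau_1 = t_1$ and $\tau_2 = t_2$, so $L_\varphi$ satisfies $R_f$.

For the other assertions it suffices, by Theorem \ref{kerneltheorem}, to consider a nonconstant algebraic kernel $\varphi$ satisfying $R_f$. Then $\tau_1 - f(\tau_1)$ does not depend on $t_0$, and hence neither does $\tau_1$. It follows that $\varphi = F(s) + G(t)$. With $\gamma = F+G$ we have $\tau_i = \gamma(t_i)$, and $R_f$ says that
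\[
\varphi(s,t) = \gamma(s) - f(\gamma(s)) + f(\gamma(t)).
\]
So $\gamma$ is not constant. If $R_g$ also holds, then $(f-g)\circ\gamma$ is constant, and so $f = g$. Finally, the Jacobian of $z_{01}, z_{12}, z_{02}$ with respect to $t_0,t_1,t_2$ is $\pm F'(t_0) \gamma'(t_1) G'(t_2)$. This is not identically zero, since $F' = (1-f'(\gamma))\gamma'$ and $G' = f'(\gamma)\gamma'$. So there is no identity of degree 2.
\end{proof}

\section{Homogeneous identities of multipliers}

\begin{definition}
For $\alpha \in \QQ$, let $D^\alpha = (x\,d/dx)^\alpha$ be the multiplier $x^n \mapsto n^\alpha x^n$ on $x\CC[x]$. Let $\cE_q$ be the set of $\alpha \in \QQ$ such that $D^\alpha$ satisfies a homogeneous identity of multiplicity $q$ in some degree.
\end{definition}

By Lemma \ref{symbollemma}, $D^\alpha$ satisfies $R$ if and only if $\widehat R$ vanishes for $z_{ij} = (t_j-t_i)^\alpha$ and all integers $t_0 < \cdots < t_p$. For homogeneous $R$, scaling and continuity allow us to replace integers by real numbers.

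\subsection{Expansion along the diagonal}

\begin{lemma}
\label{diagonal}
For every nonzero algebraic kernel $\varphi$ there exist $\alpha \in \QQ$, $c \ne 0$ and $s_0 \in (0,1)$ such that for all real $s<t$,
\[
\lim_{\varepsilon \to 0^+} \varepsilon^{-\alpha} \varphi( s_0+\varepsilon s, \, s_0+\varepsilon t ) = c \, (t-s)^\alpha.
\]
\end{lemma}

\begin{proof}
Take a squarefree polynomial equation for $\varphi$, and use the coordinates $s$ and $w = t-s$. In a small complex bidisc about a general real point of the diagonal, its leading coefficient and discriminant can vanish only where $w = 0$. The roots therefore form a finite unramified covering of the complement of $w = 0$. So $\varphi$ continues to a holomorphic function of $s$ and $w^{1/n}$, for some $n$ and for $w \ne 0$. The leading coefficient is a unit times a power $w^k$, so $w^k \varphi$ is bounded near $w=0$. Hence there is a convergent expansion $\varphi = \sum_{j \ge j_0} b_j(s) w^{j/n}$ with holomorphic coefficients and $b_{j_0} \ne 0$. Take $\alpha = j_0/n$, and choose a real $s_0$ with $c = b_{j_0}(s_0) \ne 0$.
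\end{proof}

\subsection{The possible exponents}

Write $\ell_{ij} = t_j - t_i$. No two of these linear forms are proportional.

\begin{lemma}
\label{kummer}
If $r/s \in \cE_q$ is in lowest terms with $s \ge 1$, then $r \in \cE_{q'}$ for some $q'$ with $1 \le q' \le q/s$.
\end{lemma}

\begin{proof}
The products $\prod \ell_{ij}^{\,b_{ij}/s}$ with $0 \le b_{ij} < s$ are linearly independent over $\CC(t_0,\dots,t_p)$, by Kummer theory. So a relation among the monomials $\prod \ell_{ij}^{\,k_{ij} r/s}$ splits according to the residues of the $k_{ij}$ modulo $s$. Take a nontrivial part, with residues $b_{ij}$, and divide it by $\prod \ell_{ij}^{\,b_{ij} r/s}$. The result is a nontrivial homogeneous noncrossing relation among the $\ell_{ij}^r$. Its degree $q'$ is at most $q/s$ and cannot be $0$.
\end{proof}

\begin{proposition}
\label{finiteexponents}
The set $\cE_q$ is finite. Its elements $r/s$ satisfy $s \le q$ and $|r| \le (2q^2+q)^{2q+1}$.
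\end{proposition}

\begin{proof}
By Lemma \ref{kummer} it suffices to bound an integer $r \ne 0$ in $\cE_q$. Choose a monomial which occurs in a relation among the $\ell_{ij}^r$. It involves a set $U$ of at most $2q$ indices. If $r>0$, set all $t_i$ with $i \notin U$ equal to one new variable. If $r<0$, let them tend to infinity one at a time in the rational identity. In either case the coefficient of the chosen monomial is unchanged. We obtain a nontrivial linear relation among the $r$-th powers of distinct monomials of degree $q$ in $e \le 2q^2+q$ pairwise nonproportional linear forms.

We finish with the usual Wronskian argument; compare \cite{BM}. Restrict to a general line, on which the forms have distinct roots. Pass to a minimal relation $g_1 + \cdots + g_M = 0$, in which each $g_i$ is a nonzero multiple of one of these $r$-th powers. Then $3 \le M \le e^q$. The Wronskians of any $M-1$ of the $g_i$ are nonzero and agree up to sign. So the determinants
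\[
Q_i = \det \big( g_j^{(k)} / g_j \big)_{j \ne i, \; 0 \le k \le M-2}
\]
satisfy $Q_1/Q_2 = \pm g_1/g_2$. Each $Q_i$ has poles of order at most $\nu = \binom{M-1}{2}$ at the $e$ roots, and no other poles on the projective line. Hence the rational function $g_1/g_2$ has degree at most $e\nu$. It is a nonconstant $r$-th power, so $|r| \le e\nu \le e^{2q+1}$.
\end{proof}

\subsection{Multiplicities 1 and 2}

\begin{table}[ht]
$\begin{array}{r@{\qquad}l}
\alpha & \text{Identity} \\ \midrule
0 & \text{any identity whose coefficients have sum zero} \\[2pt]
1 & L(xy) = L(x)y + xL(y) \\[2pt]
\frac12 & L^2(xy) = L^2(x)y + xL^2(y) \\[2pt]
-1 & L(x)L(y) = L(L(x)y) + L(xL(y)) \\[2pt]
2 & L^2(xy) + L^2(x)y + xL^2(y) = 2 \big[ L(L(x)y) + L(xL(y)) + L(x)L(y) \big]
\end{array}$
\medskip
\caption{Identities of $D^\alpha$ for $\alpha \in \cE_2$}
\label{exponents}
\end{table}

\begin{proposition}
\label{smallexponents}
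We have $\cE_1 = \{0,1\}$ and $\cE_2 = \{-1, 0, \frac12, 1, 2\}$.
\end{proposition}

\begin{proof}
Table \ref{exponents} shows that these exponents occur, since applying $L$ raises the multiplicity of an identity. Write $\partial_i = \partial/\partial t_i$. For an integer $r \ne 0,1$, the operator $\partial_i \partial_j$ annihilates every $\ell_{kl}^r$ except $\ell_{ij}^r$. With Lemma \ref{kummer}, this determines $\cE_1$ and shows that $\frac12$ is the only nonintegral element of $\cE_2$.

It remains to consider a quadratic noncrossing relation among the $\ell_{ij}^r$, for an integer $r \notin \{-1,0,1,2\}$. We eliminate its terms according to the number of indices they involve.

\textsf{Case 1: four indices $i<j<k<l$.}
Applying $\partial_i\partial_j\partial_k\partial_l$ leaves only the two terms on these indices. They become nonzero multiples of $(\ell_{ij}\ell_{kl})^{r-2}$ and $(\ell_{il}\ell_{jk})^{r-2}$, which are linearly independent. So both coefficients vanish.

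\textsf{Case 2: three indices $i<j<k$.}
Put $a = \ell_{ij}$, $b = \ell_{jk}$, $c = -\ell_{ik}$, so that $a+b+c = 0$. The terms on these indices are $\lambda (ab)^r + \mu (bc)^r + \nu (ca)^r$. Applying $\partial_i\partial_j\partial_k$ and dividing by $r^2(r-1)(abc)^{r-2}$ gives
\[
\lambda (a-b) c^n + \mu (b-c) a^n + \nu (c-a) b^n = 0, \qquad n = 2-r.
\]
If $n<0$, the three terms have different poles, so $\lambda = \mu = \nu = 0$. Otherwise $n \ge 4$. Set $a = 1$ and $b = -1-c$, and reduce modulo $c^2$:
\[
\mu (1+2c) + (-1)^n \nu \big( 1+(n-1)c \big) \equiv 0.
\]
Since $n \ne 3$ we get $\mu = \nu = 0$, and then $\lambda = 0$.

\textsf{Case 3: two indices.}
What remains is a linear relation among the $\ell_{ij}^{2r}$. It is trivial because $2r \notin \cE_1$.
\end{proof}

Combining these results gives the homogeneous classification.

\begin{theorem}
\label{homogeneoustheorem}
Let $\Sigma$ be a nonempty set of homogeneous operator identities, of any degrees and multiplicities. The following are equivalent:
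\begin{enumerate}
\item[(i)] some injective multiplier on a non-nilpotent algebra satisfies $\Sigma$;
\item[(ii)] some linear operator on $x\CC[x]$ with $\deg L(f) = \deg f$ for all $f$ satisfies $\Sigma$;
\item[(iii)] $D^\alpha$ satisfies $\Sigma$ for some $\alpha \in \QQ$.
\end{enumerate}
Hence the identities in $\cO(p,q)$ with these properties are the nonzero elements of a finite union of proper linear subspaces. The subspaces are indexed by the set $\cE_q$, which does not depend on $p$. In particular two subspaces suffice for $q = 1$, and five for $q = 2$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii), and let $\lambda_n \ne 0$ be the leading coefficient of $L(x^n)$. Evaluate an identity in $\Sigma$ at $x^{n_1}, \dots, x^{n_p}$ and take the coefficient of $x^{n_1+\cdots+n_p}$. This shows that the multiplier $x^n \mapsto \lambda_n x^n$ satisfies $\Sigma$, which gives (i).

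Assume (i). Proposition \ref{arrayproposition} with $H = z_{01}$ gives a nonzero algebraic kernel $\varphi$ satisfying $\Sigma$. Take $\alpha$, $c$, $s_0$ from Lemma \ref{diagonal}. For $R \in \Sigma$, homogeneity shows that $\widehat R$ vanishes at
\[
z_{ij} = c^{-1} \varepsilon^{-\alpha} \varphi( s_0+\varepsilon t_i, \, s_0+\varepsilon t_j )
\]
for all real $t_0 < \cdots < t_p$ and all small $\varepsilon > 0$. Letting $\varepsilon \to 0$ gives (iii).

The subspaces are proper because $D^\alpha$ satisfies no monomial identity. The other assertions are Propositions \ref{finiteexponents} and \ref{smallexponents}.
\end{proof}

\begin{remark}
For $p = q = 2$ and $\alpha \ne 0$ in $\cE_2$, the symbol of the identity in Table \ref{exponents} defines an irreducible line or conic. So every identity of $D^\alpha$ in $\cO(2,2)$ follows from the one in the table. The last identity in the table is absent from the list in \cite{BE}: it differs from identity C there in the sign of $L(x)L(y)$. Its symbol is the polynomial defining the two-valued group of Buchstaber and Novikov; see \cite{Buchstaber}.
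\end{remark}

\begin{remark}
Several questions remain. We have not determined the least multiplicity for which Theorem \ref{generictheorem} holds in a given degree, nor the exact set $\cE_q$ for $q \ge 3$. We have also kept the convention of \cite{BE} that the variables appear in the same order in every term. It would be interesting to extend Theorems \ref{kerneltheorem} and \ref{homogeneoustheorem} to identities with permuted variables.
\end{remark}

\end{document}
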